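\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fb}{\bar{\mathcal{F}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\triangleright_h}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\title{\bf Deforming Maps for Twisted Weyl \& Clifford Algebras
as a Change of Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Fiore, a Drinfel'd twist of $U\g$ converts the generators of
a $\g$-covariant Weyl or Clifford algebra into dressed operators obeying
quadratic $R$-matrix commutation relations. We give a short, self-contained
proof, for any Lie algebra, representation and twist. The canonical relations
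are written as three identities among five matrices. Dressing is a change of
basis in the spaces on which these matrices act, so it preserves all three
identities at once. The cocycle condition says that the permutation matrix
becomes the braid matrix. Neither a star product nor any property of the
twisted Hopf algebra is needed.
\end{abstract}

\section{Introduction}

When the symmetry $U\g$ of a system of bosons or fermions is twisted into a
triangular Hopf algebra $U_h\g$, covariance suggests replacing the canonical
commutation relations (CCR) by `quantum' ones (QCR). A deforming map realizes
the generators of the new algebra inside the old algebra $\A$, as power series
in $h$.

An abelian twist \cite{resh} provides a familiar model. Let $a^+_i$ carry the
weight $\lambda_i$, let $\Lambda$ be the total weight operator, and let
$\omega$ be an antisymmetric form on weights. The operators
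$A^+_i:=a^+_i\,e^{-h\omega(\lambda_i,\Lambda)}$ satisfy
\begin{equation}
A^+_iA^+_j=a^+_ia^+_j\;e^{-h\omega(\lambda_i+\lambda_j,\Lambda)}\;
e^{-h\omega(\lambda_i,\lambda_j)} .
\end{equation}
The first exponential is symmetric in $i,j$ and the second is a number. Hence
$A^+_iA^+_j=\pm e^{-2h\omega(\lambda_i,\lambda_j)}A^+_jA^+_i$.

The main result of Ref.~\cite{fio}, Theorem 1 there, covers an arbitrary
twist $\F$. It states that certain explicit elements $A^i,A^+_j\in\A[[h]]$,
recalled in (\ref{defA}) below, satisfy
\begin{align}
A^iA^j&=\pm R^{ij}_{vu}\,A^uA^v,\label{q1}\\
A^+_iA^+_j&=\pm R^{vu}_{ij}\,A^+_uA^+_v,\label{q2}\\
A^iA^+_j&=\delta^i_j\pm R^{ui}_{jv}\,A^+_uA^v,\label{q3}
\end{align}
where $R$ is the $R$-matrix of $U_h\g$. Throughout, the upper sign refers to
Weyl algebras and the lower sign to Clifford algebras.

The proof in Ref.~\cite{fio} derives four one-sided expressions for the
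dressed operators, inverts them, and then computes the relations one at a
time. Ref.~\cite{fio2} extends the method to a nontrivial coassociator.

The shortest earlier argument we know uses the star product $\star$ defined
by $\F$. An algebra with an inner action is isomorphic to its star
deformation through an explicit map $D$ \cite{gm,admw,km,as}, and this applies
to $\A$ \cite{fio3}. To reach (\ref{q1})--(\ref{q3}) in this way one has to
\begin{enumerate}
\item relate the two-sided and one-sided forms of $D$;
\item prove that $D(u\star v)=D(u)D(v)$;
\item rewrite the CCR in terms of $\star$, which requires a linear
redefinition $a^i\to a'^i$ of the annihilators, and antipode identities to
convert the $R$-matrices involving the contragredient representation into $R$;
\item identify $D(a'^i)$ with $A^i$.
\end{enumerate}

Here we keep only a counterpart of the first step, namely the formulae
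$A=Ka$, $A^+=a^+K^{-1}$ for the column of annihilators and the row of
creators (Section~\ref{dress}). The other three steps are replaced by a single
change of basis (Section~\ref{qcr}). The simplification comes from regarding
the annihilators as one operator that \emph{adds} a tensor factor
$\mathbb{C}^N$, rather than as a multiplet in the contragredient
representation. Each of the CCR, including the mixed one, is then an identity
between matrix products, and the changes of basis between adjacent factors
cancel. No dual representation appears, and the antipode is used only to read
the definition of $A^i,A^+_j$. The separate $U_hsl(2)$ example of
Ref.~\cite{fio} is not considered here.

Several ingredients come from earlier work. The two one-sided formulae are
part of Proposition 4 of Ref.~\cite{fio}, and they rest on standard identities
for twists (see e.g.\ Ref.~\cite{km}); we prove them afresh. That a twist
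carries identities between intertwiners into twisted ones is Drinfel'd's
principle \cite{dr}. Permutations are conjugated by twists in
Refs.~\cite{fs,fio2}. Rows and columns of creators and annihilators are
multiplied by operator-valued matrices, in another setting, in
Ref.~\cite{afz}. Our contribution is the derivation of the QCR in
Section~\ref{qcr}.

\section{Preliminaries and notation}

\subsection{Twists}

Let $\g$ be a complex Lie algebra, and let $\Delta,\varepsilon,S$ be the
coproduct, counit and antipode of $U\g$. Linear maps are extended to power
series in $h$, and tensor products are $h$-adically completed. A twist is an
element $\F=\one\ot\one+O(h)$ of $(U\g\ot U\g)[[h]]$ such that
$(\varepsilon\ot\id)\F=(\id\ot\varepsilon)\F=\one$ and
\begin{equation}
\F_{12}\,\F_{12,3}=\F_{23}\,\F_{1,23},\label{cocycle}
\end{equation}
where $\F_{12,3}:=(\Delta\ot\id)\F$ and $\F_{1,23}:=(\id\ot\Delta)\F$.
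Omitting summation signs, we write $\F=\F^{(1)}\ot\F^{(2)}$,
$\F^{-1}=\Fb^{(1)}\ot\Fb^{(2)}$ and $\Delta x=x_{(1)}\ot x_{(2)}$. Two
invertible elements $\gamma,\gamma'=\one+O(h)$ are defined by
\begin{equation}
\gamma^{-1}:=\F^{(1)}\,S(\F^{(2)}),\qquad\quad
\gamma'^{-1}:=S(\Fb^{(2)})\,\Fb^{(1)}.\label{gamma}
\end{equation}

The triangular Hopf algebra $U_h\g$ is the algebra $U\g[[h]]$ with the
coproduct, antipode and universal $R$-matrix
\begin{equation}
\Delta_hx=\F(\Delta x)\F^{-1},\qquad S_hx=\gamma^{-1}(Sx)\gamma,\qquad
\mathcal{R}=\F_{21}\F^{-1}.
\end{equation}
(Ref.~\cite{fio} allows an isomorphic copy of $U\g[[h]]$; we identify the two
through the isomorphism called $\varphi_h$ there.) Of these three formulae,
the proof of the theorem uses only the last.

\subsection{Classical creators and annihilators as matrices}

Let $\rho$ be a representation of $\g$ on $\mathbb{C}^N$.\footnote{Infinitely
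many modes may be allowed, as long as $\sigma(X)$ below belongs to $\A$, i.e.\
each $\rho(X)$ has finitely many nonzero entries. Every sum in this paper is
then finite modulo any power of $h$, and the proofs are unchanged.}
The algebra $\A$ has generators $a^i,a^+_i$, $i=1,\dots,N$, and relations
\begin{equation}
a^ia^j=\pm a^ja^i,\qquad a^+_ia^+_j=\pm a^+_ja^+_i,\qquad
a^ia^+_j=\delta^i_j\pm a^+_ja^i.\label{ccr}
\end{equation}
For $X\in\g$ put $\sigma(X):=\rho(X)^i_j\,a^+_ia^j$. For either sign,
(\ref{ccr}) gives
\begin{equation}
[a^i,\sigma(X)]=\rho(X)^i_l\,a^l,\qquad\quad
[\sigma(X),a^+_j]=a^+_l\,\rho(X)^l_j.\label{comm}
\end{equation}
Hence $[\sigma(X),\sigma(Y)]=\sigma([X,Y])$, and $\sigma$ extends to an algebra
homomorphism $U\g\to\A$, the Jordan--Schwinger map.

We work with matrices whose entries lie in $\A[[h]]$. Upper indices label rows
and lower indices label columns, so $a:=(a^i)$ is a column and $a^+:=(a^+_i)$
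is a row. The maps
\begin{equation}
\pi:=\rho\ot\sigma,\qquad\quad\Pi:=\rho\ot\rho\ot\sigma
\end{equation}
are algebra homomorphisms with values in $N\times N$ and $N^2\times N^2$
matrices respectively. For every $x\in U\g[[h]]$,
\begin{equation}
a\,\sigma(x)=\pi(\Delta x)\,a,\qquad\quad
\sigma(x)\,a^+=a^+\,\pi(\Delta x).\label{exch}
\end{equation}
Indeed, for $x\in\g$ this is (\ref{comm}), and if it holds for $x$ and $y$
then it holds for $xy$. Finally we set
\begin{equation}
K:=\pi(\F),\qquad\quad R:=(\rho\ot\rho)\mathcal{R}.
\end{equation}

\section{Dressed creators and annihilators}\label{dress}

The operators of Ref.~\cite{fio} are\footnote{In the arXiv text of
Ref.~\cite{fio} the middle factor of the second formula is misprinted as
$A^i$.}
\begin{equation}
A^+_i:=\sigma(\F^{(1)})\,a^+_i\,\sigma\big(S(\F^{(2)})\gamma\big),\qquad
A^i:=\sigma\big(\gamma'S(\Fb^{(2)})\big)\,a^i\,\sigma(\Fb^{(1)}).\label{defA}
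\end{equation}
We collect them into a row $A^+$ and a column $A$.

\begin{prop}\label{p1}
$A^+=a^+K^{-1}$ and $A=Ka$.
\end{prop}

\noindent{\it Proof.} Define linear maps $\mu,\mu'$ by
\[
\mu(x\ot y\ot z):=x\ot y\,S(z),\qquad\quad
\mu'(x\ot y\ot z):=x\ot S(z)\,y .
\]
Applying (\ref{exch}) to $\sigma(\F^{(1)})a^+$ and to $a\,\sigma(\Fb^{(1)})$
in (\ref{defA}) gives
\begin{equation}
A^+=a^+\,\pi\big[\mu(\F_{12,3})\,(\one\ot\gamma)\big],\qquad
A=\pi\big[(\one\ot\gamma')\,\mu'(\F^{-1}_{12,3})\big]\,a.\label{moved}
\end{equation}
In $U\g$ one has $w_{(1)}S(w_{(2)})=S(w_{(2)})w_{(1)}=\varepsilon(w)\one$.
Since $(\id\ot\varepsilon)\F^{\pm1}=\one$, a right factor $\F_{1,23}$ can be
dropped inside $\mu$, and a left factor $\F^{-1}_{1,23}$ can be dropped inside
$\mu'$. So (\ref{cocycle}) and (\ref{gamma}) give
\begin{align}
\mu(\F_{12,3})&=\mu(\F_{12}^{-1}\F_{23}\F_{1,23})
=\mu(\F_{12}^{-1}\F_{23})=\F^{-1}(\one\ot\gamma^{-1}),\label{mu}\\
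\mu'(\F^{-1}_{12,3})&=\mu'(\F_{1,23}^{-1}\F_{23}^{-1}\F_{12})
=\mu'(\F_{23}^{-1}\F_{12})=(\one\ot\gamma'^{-1})\,\F .
\end{align}
Substituting in (\ref{moved}) proves both formulae. $\Box$

\medskip
{\it Remark 1.} Ref.~\cite{fio} gives, along with (\ref{gamma}), the
expressions $\gamma=S(\Fb^{(1)})\Fb^{(2)}$ and $\gamma'=\F^{(2)}S(\F^{(1)})$.
They are equivalent to (\ref{gamma}). Applying $x\ot y\mapsto S(x)y$ to
(\ref{mu}) yields $\one=S(\Fb^{(1)})\Fb^{(2)}\gamma^{-1}$, which is the first
expression. Then $S(\gamma)=\gamma'^{-1}$, so $\gamma'=S(\gamma^{-1})$, which
is the second.

\medskip
The covariance of the dressed operators (Proposition 3 of Ref.~\cite{fio}) is
not needed for the QCR, but it now follows quickly. Write
$\Delta_hx=x_{(\bar1)}\ot x_{(\bar2)}$, and let $U_h\g$ act on $\A[[h]]$ by
$x\tr c:=\sigma(x_{(\bar1)})\,c\,\sigma(S_hx_{(\bar2)})$.

\begin{prop}
$x\tr A^+_i=\rho(x)^l_i\,A^+_l$ and $x\tr A^i=\rho(S_hx)^i_l\,A^l$.
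\end{prop}

\noindent{\it Proof.} Since $K\pi(\Delta x)K^{-1}=\pi(\Delta_hx)$,
Proposition~\ref{p1} turns (\ref{exch}) into
$\sigma(x)A^+=A^+\pi(\Delta_hx)$ and $A\,\sigma(x)=\pi(\Delta_hx)A$. As $S_h$
reverses the coproduct $\Delta_h$, we obtain
\begin{align*}
x\tr A^+&=A^+\rho(x_{(\bar1)})\,\sigma(x_{(\bar2)}S_hx_{(\bar3)})=A^+\rho(x),\\
x\tr A&=\rho(S_hx_{(\bar3)})\,\sigma(x_{(\bar1)}S_hx_{(\bar2)})\,A
=\rho(S_hx)A.\qquad\Box
\end{align*}

\section{Quantum commutation relations}\label{qcr}

We first put the relations in matrix form. Let $b,b^+,B,B^+$ be the
block-diagonal matrices made of $N$ copies of $a,a^+,A,A^+$ respectively. Thus
$B=\one\ot A$ is $N^2\times N$ and $B^+=\one\ot A^+$ is $N\times N^2$, with
\[
B^{kl}_j=\delta^k_j\,A^l,\qquad\quad (B^+)^i_{kl}=\delta^i_k\,A^+_l ,
\]
and likewise for $b,b^+$. Let $P$ be the flip of
$\mathbb{C}^N\ot\mathbb{C}^N$, and let $\hat R:=PR$, so that
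$\hat R^{ij}_{kl}=R^{ji}_{kl}$. Then
\[
(BA)^{ji}=A^iA^j,\qquad (A^+B^+)_{ij}=A^+_iA^+_j,\qquad
(B^+\hat RB)^i_j=R^{ui}_{jv}A^+_uA^v .
\]
Therefore the QCR (\ref{q1})--(\ref{q3}) are, entry by entry, the equations
\begin{equation}
BA=\pm\hat R\,BA,\qquad A^+B^+=\pm A^+B^+\hat R,\qquad
AA^+=\one\pm B^+\hat R\,B,\label{mq}
\end{equation}
and in the same way the CCR (\ref{ccr}) are
\begin{equation}
ba=\pm P\,ba,\qquad a^+b^+=\pm a^+b^+P,\qquad
aa^+=\one\pm b^+P\,b.\label{mc}
\end{equation}

\begin{theorem}[Fiore]
For every twist $\F$ and every $\rho$, in both the Weyl and the Clifford case,
the operators (\ref{defA}) satisfy the QCR (\ref{q1})--(\ref{q3}).
\end{theorem}

\noindent{\it Proof.} Put $L:=\Pi(\F_{23}\F_{1,23})$. We claim that
\begin{equation}
\begin{gathered}
A=K\,a,\qquad A^+=a^+K^{-1},\\
B=L\,b\,K^{-1},\qquad B^+=K\,b^+L^{-1},\qquad \hat R=L\,P\,L^{-1}.
\end{gathered}\label{basis}
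\end{equation}

The first two formulae are Proposition~\ref{p1}. They give $B=\Pi(\F_{23})\,b$
and $B^+=b^+\,\Pi(\F_{23})^{-1}$. Taking $x=\F^{(2)}$ in (\ref{exch}) and
tensoring on the left with $\rho(\F^{(1)})$ gives $bK=\Pi(\F_{1,23})\,b$ and
$Kb^+=b^+\,\Pi(\F_{1,23})$. Hence $BK=Lb$ and $B^+L=Kb^+$, which are the next
two formulae.

By (\ref{cocycle}), $L=\Pi(\F_{12})\,\Pi(\F_{12,3})$. The second factor
commutes with $P$, because $\Delta$ is cocommutative. Hence
\begin{equation}
LPL^{-1}=\Pi(\F_{12})\,P\,\Pi(\F_{12}^{-1})
=P\,\Pi(\F_{21}\F_{12}^{-1})=\hat R,\label{braid}
\end{equation}
and the claim is proved.

By (\ref{basis}), the five matrices in (\ref{mq}) are the five matrices in
(\ref{mc}) after the changes of basis $1,K,L$ in the spaces of columns of
length $1,N,N^2$. So they satisfy the same identities:
\begin{align*}
BA&=L\,ba=\pm LP\,ba=\pm\hat R\,BA,\\
A^+B^+&=a^+b^+L^{-1}=\pm a^+b^+PL^{-1}=\pm A^+B^+\hat R,\\
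AA^+&=K\,aa^+K^{-1}=\one\pm K\,b^+Pb\,K^{-1}=\one\pm B^+\hat R\,B.\qquad\Box
\end{align*}

{\it Remark 2.} Let $\A_h$ be the $h$-adically complete algebra presented by
the QCR. The theorem provides the deforming map $f:\A_h\to\A[[h]]$, which sends
the generators to $A^i,A^+_j$. Modulo $h$ the QCR reduce to the CCR and $f$
reduces to the identity of $\A$. Hence $f$ is surjective, by successive
approximation. It is also injective. If $f(c)=0$, then $c=hc'$, and $f(c')=0$
because $\A[[h]]$ has no $h$-torsion; iterating gives
$c\in\bigcap_n h^n\A_h=0$.

\medskip
{\it Remark 3.} Proposition~\ref{p1} shows at once that $A^+_iA^i=a^+_ia^i$.
If $\rho$ is a $*$-representation, $a^+_i$ is the adjoint of $a^i$ and $\F$ is
unitary, then $K$ is unitary, so $A^+_i$ is the adjoint of $A^i$.

\medskip
{\it Remark 4.} Once $A=Ka$ and $A^+=a^+K^{-1}$ are known, the cocycle
condition is needed only in (\ref{braid}). For any invertible $\F$, the
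operators $Ka$ and $a^+K^{-1}$ therefore satisfy (\ref{mq}) with $\hat R$
replaced by the operator-valued matrix $LPL^{-1}$. The role of
(\ref{cocycle}) is to make this matrix numerical. This is the point at which
the coassociator enters for quasitriangular deformations, which are treated in
Ref.~\cite{fio2}.

\end{document}
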